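\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\begin{document}
\title{On global existence and sharp conditions for boundedness and stabilization in a model for urban crime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the urban crime model of Short {\it et al.},
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\\[1mm]
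v_t=\Delta v+uv-v+B_2(x,t),
\end{array}\right.
\]
with bounded nonnegative sources and no-flux conditions in a bounded domain $\Omega\subset\R^n$.

We prove global classical solvability for data of any size whenever $(n-1)\chi^2<1$, and in a slightly larger range if $n\ge3$. For $n\ge3$ this improves the known condition $\chi<\frac2n$. In this range a solution is bounded, with $v$ bounded away from zero, if and only if $B_1+B_2$ has uniformly positive mean on all time windows of some fixed length.

For $n=1$ we remove the restriction $\chi<2.2018\ldots$ from the theorem of Rodr\'iguez and Winkler on boundedness and stabilization of $v$. For each $B_2$ we find the optimal size condition on $B_1$ that keeps $v$ bounded, and the bound is independent of $\chi$. For stabilization, integrability of $B_1$ suffices for all $\chi>0$ and is the optimal size condition when $\chi|\Omega|^2>\pi^2$.

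Finally, we construct decaying sources with integrable $B_1$ for which $u$ is unbounded, even if $n=1$, and for which $v$ is unbounded as well if $n\ge3$.\\[5pt]
{\bf Keywords:} urban crime, logarithmic sensitivity, global existence, persistence, stabilization\\
{\bf MSC (2020):} 35Q91 (primary); 35B40, 35K55 (secondary)
\end{abstract}

\section{Introduction}
To explain why residential burglary clusters in hotspots, Short {\it et al.}~\cite{Short} proposed the system
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\qquad&x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v+uv-v+B_2(x,t),&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
with $\chi=2$. Here $u$ is the density of offenders, who drift toward places of high attractiveness $v$. Burglaries occur at the rate $uv$. Each of them removes an offender and makes the site more attractive. The sources $B_1$ and $B_2$ supply new offenders and background attractiveness.

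The taxis term is that of the Keller--Segel system with logarithmic sensitivity, in which the signal is produced at the linear rate $u$. For that system, functionals of the form $\io u^pv^{-q}$ give global existence when $\chi<\sqrt{2/n}$ (\cite{Win11}), and the planar case has recently been settled for all $\chi$ (\cite{AH}). The production term $uv$ makes \eqref{0} harder. Local solvability goes back to \cite{RB}. For $n\ge2$ and large data, global classical solutions were obtained in \cite{Freitag} and \cite{SL} under the condition $\chi<\frac2n$, which is also the range recorded in the recent account in \cite{LX}. Other results deal with small data (\cite{TW}, \cite{AKL}), radial renormalized solutions (\cite{Win19}) or logistic damping (\cite{Le}, \cite{LX}). In the opposite direction, \cite{FH} shows for $n\ge3$ that solutions of a rescaled version of \eqref{0} can become arbitrarily large in a singular limit of the coefficients.

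The one-dimensional theory is due to Rodr\'iguez and Winkler \cite{RW}; see also \cite{WWF}. To describe it, we write $\av f:=\frac1{|\Omega|}\io f$ and $b_i(t):=\av{B_i(\cdot,t)}$, and we list the hypotheses of \cite{RW}:
\begin{gather}
\int_0^\infty b_1<\infty,\tag{H1}\label{H1}\\
\int_t^{t+1}b_1\to0\quad\mbox{as }t\to\infty,\tag{H1$'$}\label{H1'}\\
\inf_{t>0}b_2(t)>0,\tag{H2}\label{H2}\\
\int_t^{t+1}\io(B_2-B_{2,\infty})^2\to0\quad\mbox{as $t\to\infty$, for some }B_{2,\infty}\in L^2(\Omega).\tag{H3}\label{H3}
\end{gather}
Under \eqref{H3}, $v_\infty$ denotes the solution of the Neumann problem for $-\Delta v_\infty+v_\infty=B_{2,\infty}$. For $n=1$ it is shown in \cite{RW} that all solutions are global, and that \eqref{H2} implies boundedness of $u$, $v$ and $\frac1v$. If
\begin{equation}\label{old}
\chi<\tfrac12\sqrt{6\sqrt3+9}=2.2018\ldots,
\end{equation}
then moreover \eqref{H1} implies boundedness of $v$, and \eqref{H1} and \eqref{H3} together imply $v\to v_\infty$.

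\medskip\noindent
{\bf Main results.}\quad
We extend the first two of these statements to higher dimensions, remove \eqref{old} from the third, and determine how far the hypotheses on the sources can be relaxed. Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary. We impose
\begin{equation}\label{0b}
\partial_\nu u=\partial_\nu v=0\ \mbox{ on }\partial\Omega,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{equation}
and always assume that, with some $\vartheta\in(0,1)$,
\begin{gather}
0\le B_1,B_2\in C^\vartheta_{loc}(\bom\times[0,\infty))\cap L^\infty(\Omega\times(0,\infty)),\label{B}\\
0\le u_0\in C^0(\bom),\qquad v_0\in W^{1,\infty}(\Omega),\quad v_0>0\mbox{ in }\bom.\label{init}
\end{gather}
Let $\chi_1:=\infty$ and
\begin{equation}\label{chin}
\chi_n:=\sup_{\frac n2<r<p}\ \frac2{p-1}\sqrt{\frac{(r-1)(p-r)}p}\qquad\mbox{for }n\ge2.
\end{equation}
The choice $p=2r-1$ and the inequality $2\sqrt{(r-1)(p-r)}\le p-1$ show that
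\[
\frac1{\sqrt{n-1}}\le\chi_n\le\sqrt{\frac2n}\qquad\mbox{for }n\ge2.
\]

\begin{theo}\label{T1}
Let $n\ge1$ and $\chi\in(0,\chi_n)$. Then \eqref{0}, \eqref{0b} has a global classical solution with $u\ge0$ and $v>0$. For each $k\in(n,\infty)$ it is unique in the class
\begin{equation}\label{class}
u,v\in C^{2,1}(\bom\times(0,\infty)),\qquad(u,v)\in C^0\big([0,\infty);C^0(\bom)\times W^{1,k}(\Omega)\big).
\end{equation}
\end{theo}
For $n\le2$ this recovers \cite{RW} and \cite{Freitag}. For each $n\ge3$ we have $\chi_n>\frac2n$; for instance $\chi_3\approx0.724$ and $\chi_4\approx0.601$. As $n\to\infty$, the admissible range has length of order $n^{-1/2}$ instead of $n^{-1}$.

The exact substitute for \eqref{H2} turns out to be
\begin{equation}\tag{P}\label{P}
\inf_{t\ge0}\int_t^{t+T}(b_1+b_2)>0\qquad\mbox{for some }T>0.
\end{equation}
Note that this allows $B_2\equiv0$.

\begin{theo}\label{T2}
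Let $n\ge1$ and $\chi\in(0,\chi_n)$, and let $(u,v)$ be any solution from Theorem \ref{T1}.

{\rm(i)} There is $C>0$ with $u\le C$ and $\frac1C\le v\le C$ in $\Omega\times(0,\infty)$ if and only if \eqref{P} holds.

{\rm(ii)} Assume \eqref{P}. Then $u(\cdot,t)\to0$ in $L^\infty(\Omega)$ as $t\to\infty$ if and only if \eqref{H1'} holds. Under \eqref{H3}, both are equivalent to $v(\cdot,t)\to v_\infty$ in $L^\infty(\Omega)$.
\end{theo}

If \eqref{P} fails, offenders may accumulate while $v$ is very small and then cause a large outbreak. The following condition limits the influx during such periods. With
\[
\ell(t):=e^{-t}+\int_0^te^{-(t-s)}b_2(s)\,ds,
\]
it requires that for some $K>0$ and all $0\le s<t$,
\begin{equation}\tag{H0}\label{H0}
\int_s^te^{K(t-\sigma)}\ell(\sigma)\,d\sigma\le1\quad\Longrightarrow\quad\int_s^tb_1\le K.
\end{equation}

\begin{theo}\label{T3}
Let $n=1$ and let $\chi>0$ be arbitrary.

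{\rm(i)} If \eqref{H0} holds, then $v\le C$ in $\Omega\times(0,\infty)$ with some $C>0$ independent of $\chi$.

{\rm(ii)} If \eqref{H0} fails, and if $\av{u_0}$ does not exceed a positive number depending only on $|\Omega|$, then there is $\theta\in C^\infty([0,\infty);[0,1])$ such that the solution with sources $\theta(t)B_1$ and $B_2$ satisfies $\sup_{t>0}\io v(\cdot,t)=\infty$.
\end{theo}
Thus for each $B_2$, \eqref{H0} is the optimal size condition on $B_1$. It follows from \eqref{H2}, because then $\inf\ell>0$. It also follows from
\begin{equation}\label{dyadic}
\sup_{t>0}\int_t^{2t}b_1<\infty,
\end{equation}
and hence from \eqref{H1}. Indeed, $\ell(\sigma)\ge e^{-\sigma}$, so for $K\ge1$ the premise in \eqref{H0} forces $t\le2s+2$. If $B_2\equiv0$, the premise holds for $t=(1+\frac1K)s$, so that \eqref{H0} is then equivalent to \eqref{dyadic}.

Stabilization also holds for all $\chi$, but here \eqref{H1} cannot be weakened in general.

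\begin{theo}\label{T4}
Let $n=1$ and let $\chi>0$ be arbitrary.

{\rm(i)} If \eqref{H1} and \eqref{H3} hold, then $v(\cdot,t)\to v_\infty$ in $L^\infty(\Omega)$ as $t\to\infty$.

{\rm(ii)} Let $\chi|\Omega|^2>\pi^2$, and let $\beta\in C^\vartheta_{loc}([0,\infty))$ be bounded and nonnegative with $\int_0^\infty\beta=\infty$. Then for any initial data there are sources with $B_1(x,t)\le\beta(t)$ and $\|B_2(\cdot,t)\|_{L^\infty(\Omega)}\to0$ such that $v(\cdot,t)$ does not converge to $v_\infty\equiv0$ in $L^\infty(\Omega)$.
\end{theo}

The next result shows that the last two theorems can neither include a bound for $u$ nor be extended to $n\ge3$, however small $\chi$ is.

\begin{theo}\label{T5}
Let $n\ge1$ and $\chi\in(0,\chi_n)$. For any initial data there are sources satisfying \eqref{H1} and $\|(B_1+B_2)(\cdot,t)\|_{L^\infty(\Omega)}\to0$ such that $\limsup_{t\to\infty}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$ and, if $n\ge3$, also $\limsup_{t\to\infty}\|v(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
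\end{theo}

Two common situations are covered by the following consequence of Theorem \ref{T2}.

\begin{cor}
Let $n\ge1$ and $\chi\in(0,\chi_n)$. If $(B_1,B_2)\not\equiv(0,0)$ is constant or periodic in time, then every solution is bounded. If \eqref{H3} holds with $B_{2,\infty}\not\equiv0$, then $(u,v)\to(0,v_\infty)$ uniformly if and only if \eqref{H1'} holds.
\end{cor}
\begin{proof}
In both cases \eqref{P} holds for all large $T$.
\end{proof}

We do not claim that $\chi_n$ is optimal for $n\ge2$, and it does not reach $\chi=2$ there. We also leave open whether \eqref{H1} alone keeps $v$ bounded when $n=2$.

\medskip\noindent
{\bf Outline.}\quad
Section \ref{S2} derives a lower bound for $v$ from the evolution of $\io\ln v$. Section \ref{S3} studies $\io(u+v)^pv^{-q}$. This is the functional of \cite{Win11}, used for \eqref{0} in \cite{Freitag} and \cite{SL}, with $u$ replaced by $u+v$. The cancellation of $uv$ in the sum is familiar from $L^1$ estimates for \eqref{0}. Here it lets the functional control $u$ and $v$ in $L^{p-q}(\Omega)$ at once. Theorems \ref{T1} and \ref{T2} follow in Section \ref{S4}. Section \ref{S5} treats the case $n=1$, where the masses of $u$ and $v$ already control $\sup v$. The counterexamples of Theorems \ref{T4}(ii) and \ref{T5} are built in Section \ref{S6}.

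\section{Local existence and estimates for spatial averages}\label{S2}
We start with the standard local theory, which rests on the contraction argument of \cite{HW}; cf.~\cite[Lemma 2.1]{RW} and \cite{Freitag}. From now on $\|\cdot\|_r$ denotes the norm of $L^r(\Omega)$.

\begin{lem}\label{loc}
For any $\chi>0$ there are $\tm\in(0,\infty]$ and a unique classical solution of \eqref{0}, \eqref{0b} on $[0,\tm)$ with the regularity in \eqref{class}. It satisfies $u\ge0$ and $v>0$. If $\tm<\infty$, then for each $k\in(n,\infty)$,
\[
\limsup_{t\nearrow\tm}\Big\{\|u(t)\|_\infty+\|1/v(t)\|_\infty+\|v(t)\|_{W^{1,k}(\Omega)}\Big\}=\infty.
\]
\end{lem}

We use the following estimates for the Neumann heat semigroup (\cite[Lemma 1.3]{Win10}), valid for $t\in(0,1]$:
\begin{align}
\|e^{t\Delta}f\|_k+t^{\frac12}\|\nabla e^{t\Delta}f\|_k&\le Ct^{-\frac n2(\frac1r-\frac1k)}\|f\|_r,&&1\le r\le k\le\infty,\label{sg1}\\
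\|e^{t\Delta}\nabla\cdot f\|_\infty&\le Ct^{-\frac12-\frac n{2k}}\|f\|_k,&&1<k<\infty,\label{sg2}\\
\|\nabla e^{t\Delta}f\|_k&\le C\|\nabla f\|_k,&&2\le k<\infty.\label{sg3}
\end{align}
We also put
\[
m(t):=\av{u(\cdot,t)},\qquad N(t):=\av{v(\cdot,t)},\qquad\bar b:=1+\sup(B_1+B_2).
\]
The next lemma does not involve $\chi$.

\begin{lem}\label{means}
On $(0,\tm)$ we have
\begin{gather}
m'=-\av{uv}+b_1,\qquad(m+N)'=-N+b_1+b_2,\label{mass}\\
v(\cdot,t)\ge e^{-t}\min v_0,\qquad N'\ge-N,\qquad N\ge\min\{1,N(0)\}\,\ell.\label{low}
\end{gather}
There is $\kappa=\kappa(\Omega)\in(0,1)$ such that whenever $s\ge0$ and $s+1\le t<\tm$,
\begin{equation}\label{harn}
v(\cdot,s+1)\ge\kappa N(s)\qquad\mbox{and}\qquad N(t)\ge\kappa N(s)\exp\Big(\int_{s+1}^t(m-1)\Big).
\end{equation}
\end{lem}
\begin{proof}
Integration of \eqref{0} gives \eqref{mass}. The comparison principle and $N'\ge-N+b_2$ give \eqref{low}. The first part of \eqref{harn} follows from $v(s+1)\ge e^{-1}e^\Delta v(s)$ and the strict positivity of the Neumann heat kernel at time $1$. Moreover,
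\[
\frac d{dt}\av{\ln v}=\av{|\nabla\ln v|^2}+m-1+\av{B_2/v}\ge m-1.
\]
We integrate this over $(s+1,t)$ and use Jensen's inequality $N\ge\exp\av{\ln v}$.
\end{proof}

While $v$ is small, \eqref{P} makes $m$ grow, and once $m\ge1$ the decay of $v$ stops.

\begin{lem}\label{pers}
If \eqref{P} holds, then $\inf_{\Omega\times(0,\tm)}v>0$.
\end{lem}
\begin{proof}
By \eqref{P} there are $a,\delta>0$ with $\int_s^t(b_1+b_2)\ge a(t-s)-\delta$ for $0\le s<t$. Let $\eps:=\min\{\frac a2,N(0)\}$. Suppose that $N(t)<\eps$, and let $s<t$ be the last time at which $N(s)=\eps$. Since $N\le\frac a2$ on $[s,t]$, \eqref{mass} gives
\[
m(\sigma)\ge\frac a2(\sigma-s)-\delta-\frac a2\qquad\mbox{for }\sigma\in[s,t].
\]
The right side is at least $1$ if $\sigma-s\ge L:=(2+2\delta+a)/a$. If $t\ge s+1$, \eqref{harn} therefore yields $N(t)\ge\kappa\eps e^{-L}$. Otherwise $N(t)\ge\eps/e$. Hence $\inf N>0$. The claim follows from \eqref{harn} for $t\ge1$ and from \eqref{low} for $t<1$.
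\end{proof}

\section{A fundamental estimate based on $\io(u+v)^pv^{-q}$}\label{S3}
The sum $u+v$ undergoes taxis with the variable sensitivity $\chi\frac u{u+v}$. We exploit that the computation for the functional of \cite{Win11} needs only a pointwise bound on this coefficient.

\begin{lem}\label{fund}
Let $1<r<p$ be such that
\begin{equation}\label{cond}
p(p-1)^2\chi^2\le4(r-1)(p-r).
\end{equation}
Let $T\in(0,\tm]$, possibly infinite, and suppose that $v\ge\eps>0$ in $\Omega\times(0,T)$. Then
\[
\sup_{t\in(0,T)}\io(u+v)^r<\infty.
\]
\end{lem}
\begin{proof}
Let $z:=u+v$, $q:=p-r$ and $F:=z^pv^{-q}$, so that $F\ge z^r$. Put $X:=\nabla\ln z$, $Y:=\nabla\ln v$ and $a:=\chi u/z\in[0,\chi]$. Then
\[
z_t=\nabla\cdot\big(z(X-aY)\big)-v+B_1+B_2.
\]
Integration by parts gives
\begin{equation}\label{dF}
\frac d{dt}\io F=-\io FQ+\io FR,
\end{equation}
where
\begin{align*}
Q&=p\big((p-1)X-qY\big)\cdot(X-aY)-q\big(pX-(q+1)Y\big)\cdot Y\\
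&=p(p-1)|X|^2-\big(2pq+p(p-1)a\big)X\cdot Y+q(q+1+pa)|Y|^2,\\
R&=p\,\frac{B_1+B_2-v}z-q(u-1)-q\,\frac{B_2}v.
\end{align*}
In the discriminant of $Q$ the terms linear in $a$ cancel:
\[
\big(2pq+p(p-1)a\big)^2-4p(p-1)q(q+1+pa)=p\big\{p(p-1)^2a^2-4q(p-1-q)\big\}.
\]
Since $q(p-1-q)=(p-r)(r-1)$, this is nonpositive by \eqref{cond}. Thus $Q\ge0$.

Next, $-\frac{pv}z-q(u-1)$ is at most $-q$ where $u\ge2$. Where $u<2$, it is at most $-p+\frac{2p}z+q=-r+\frac{2p}z$. Hence $R\le-c_1+c_2/z$ with $c_1:=\min\{q,r\}$ and $c_2:=p(2+\bar b)$. Treating $z\ge2c_2/c_1$ and $z<2c_2/c_1$ separately, we find that
\[
FR\le-\frac{c_1}2F+c_3,\qquad c_3:=c_2\Big(\frac{2c_2}{c_1}\Big)^{p-1}\eps^{-q}.
\]
Now \eqref{dF} gives $\io F\le\max\{\io F(\cdot,0),\,2c_3|\Omega|/c_1\}$ on $(0,T)$.
\end{proof}

\section{Global existence. Boundedness when \eqref{P} holds}\label{S4}
We regard the second equation of \eqref{0} as a linear equation with potential $u$. No lower bound for $v$ is needed in this step.

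\begin{lem}\label{vbd}
Let $r\ge1$ with $r>\frac n2$, let $T\in(0,\tm]$, and suppose that $\|u\|_r+\|v\|_1\le L$ on $(0,T)$. Then $v\le C$ in $\Omega\times(0,T)$, where $C$ depends only on $\Omega$, $r$, $L$, $\bar b$ and $\|v_0\|_\infty$. Moreover, $\sup_{(0,T)}\|\nabla v\|_k<\infty$ for some $k\in(n,\infty)$.
\end{lem}
\begin{proof}
For $0<t-s\le1$, Duhamel's formula and \eqref{sg1} give
\[
\|v(t)\|_\infty\le\|e^{(t-s)\Delta}v(s)\|_\infty+CL\int_s^t(t-\sigma)^{-\frac n{2r}}\|v(\sigma)\|_\infty\,d\sigma+\bar b\,(t-s).
\]
The first claim follows from Lemma \ref{app} with $\gamma=1-\frac n{2r}$. Since $\frac1r<\frac2n$, we can choose a finite $k>\max\{n,r\}$ with $\frac1r-\frac1k<\frac1n$. Let $\tau:=\min\{1,\frac T2\}$. For $t\in(\tau,T)$,
\[
\|\nabla v(t)\|_k\le C\tau^{-\frac12}\|v(t-\tau)\|_k+C\int_{t-\tau}^t(t-\sigma)^{-\frac12-\frac n2(\frac1r-\frac1k)}\|uv+B_2\|_r\,d\sigma,
\]
which is bounded. The interval $[0,\tau]$ is covered by Lemma \ref{loc}.
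\end{proof}

\begin{lem}\label{ubd}
Let $\chi<\chi_n$ and $T\in(0,\tm]$, and suppose that $v\ge\eps>0$ in $\Omega\times(0,T)$. Then $\|u\|_\infty+\|v\|_{W^{1,k}(\Omega)}$ is bounded on $(0,T)$ for some $k\in(n,\infty)$. If $T=\infty$ and $m(t)\to0$, then $\|u(t)\|_\infty\to0$.
\end{lem}
\begin{proof}
By \eqref{mass}, $m'\le-\eps m+\bar b$ and $(m+N)'+(m+N)\le m+\bar b$, so $m+N$ is bounded. For $n=1$, Lemma \ref{vbd} thus applies with $r=1$. For $n\ge2$ it applies by Lemma \ref{fund}, because \eqref{chin} provides $p>r>\frac n2$ satisfying \eqref{cond}. In particular $\|\nabla v/v\|_k$ is bounded. Dropping the term $-uv$ in Duhamel's formula for $u$ and using \eqref{sg2}, we obtain for $0<t-s\le1$ that
\[
\|u(t)\|_\infty\le\|e^{(t-s)\Delta}u(s)\|_\infty+C\int_s^t(t-\sigma)^{-\frac12-\frac n{2k}}\|u(\sigma)\|_\infty\,d\sigma+\bar b\,(t-s).
\]
Both claims on $u$ follow from Lemma \ref{app} with $\gamma=\frac12-\frac n{2k}$.
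\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Suppose that $\tm<\infty$. Then $v\ge e^{-\tm}\min v_0$ by \eqref{low}, and Lemma \ref{ubd} with $T=\tm$ contradicts Lemma \ref{loc}.\qed

\subsection{Proof of Theorem \ref{T2}}
We need a criterion for stabilization, which will be used again in Section \ref{S5}.

\begin{lem}\label{stab}
Let $\tm=\infty$ and assume \eqref{H3}. Suppose that $\|u\|_r+\|v\|_\infty$ is bounded for some $r\ge1$ with $r>\frac n2$, and that $\int_t^{t+1}\av{uv}\to0$. Then $v(t)\to v_\infty$ in $L^\infty(\Omega)$.
\end{lem}
\begin{proof}
As an $L^2$ limit of time averages of $B_2$, the function $B_{2,\infty}$ is bounded. Hence $v_\infty\in C^0(\bom)$. The difference $z:=v-v_\infty$ solves $z_t=\Delta z-z+h$ with $h:=uv+B_2-B_{2,\infty}$. Since $\int_t^{t+1}\|h\|_1\to0$,
\[
\|z(t)\|_1\le e^{-t}\|z(0)\|_1+\int_0^te^{-(t-\sigma)}\|h(\sigma)\|_1\,d\sigma\to0.
\]
Since $\|h\|_r$ is bounded, \eqref{sg1} shows that Lemma \ref{app} applies to $z$ with $\gamma=1-\frac n{2r}$.
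\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Sufficiency of \eqref{P} follows from Lemmas \ref{pers} and \ref{ubd}. Conversely, the stated bounds and \eqref{mass} give $\int_t^{t+T}(b_1+b_2)\ge\frac TC-2C$, which is positive for large $T$.

(ii) By (i), $m'\le-\frac1Cm+b_1$. So \eqref{H1'} implies $m\to0$, and then $\|u\|_\infty\to0$ by Lemma \ref{ubd}. Conversely, if $\|u\|_\infty\to0$, then
\[
\int_t^{t+1}b_1=m(t+1)-m(t)+\int_t^{t+1}\av{uv}\to0,
\]
and under \eqref{H3}, Lemma \ref{stab} gives $v\to v_\infty$. Finally, assume \eqref{H3} and $v\to v_\infty$. As $\av{v_\infty}=\av{B_{2,\infty}}$,
\[
\frac1C\int_t^{t+1}m\le\int_t^{t+1}\av{uv}=N(t+1)-N(t)+\int_t^{t+1}(N-b_2)\to0.
\]
Since $m'$ is bounded, we get $m\to0$, and hence $\|u\|_\infty\to0$.
\end{proof}

\section{Bounds for $v$ when $n=1$. Proofs of Theorems \ref{T3} and \ref{T4}(i)}\label{S5}
In this section $n=1$ and $\chi>0$ is arbitrary. By Lemma \ref{vbd} with $r=1$, it is enough to study $m$ and $N$.

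\subsection{Sufficiency of \eqref{H0}}
\begin{lem}\label{massbd}
If \eqref{H0} holds, then $m+N$ is bounded on $(0,\infty)$ by a constant independent of $\chi$.
\end{lem}
\begin{proof}
Let $t$ be such that $M:=m(t)=\max_{[0,t]}m$. From $(m+N)'+(m+N)\le M+\bar b$ on $(0,t)$ we get $N(t)\le N(0)+M+\bar b$. Suppose that
\[
\frac M2>\max\{m(0),K+2\bar b\}.
\]
Since $m'\le b_1$, there is $s\in(0,t)$ with $\int_s^tb_1=\frac M2$, and $m\ge\frac M2$ on $[s,t]$. Moreover $s<t-2$ and $\int_s^{t-2}b_1>K$, so that \eqref{H0} gives
\begin{equation}\label{5a}
1<\int_s^{t-2}e^{K(t-2-\sigma)}\ell(\sigma)\,d\sigma.
\end{equation}
On the other hand, with $c_1:=\kappa\min\{1,N(0)\}$, \eqref{low} and \eqref{harn} yield
\[
c_1\ell(\sigma)\le N(t)\,e^{1-\frac M2}\,e^{-(\frac M2-1)(t-2-\sigma)}\qquad\mbox{for }\sigma\in[s,t-2].
\]
As $\frac M2-1\ge K+1$, inserting this into \eqref{5a} shows that $c_1<(N(0)+M+\bar b)e^{1-\frac M2}$. This bounds $M$. So $m$ is bounded, and by \eqref{mass} so is $N$.
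\end{proof}

\begin{proof}[Proof of Theorems \ref{T3}(i) and \ref{T4}(i)]
Theorem \ref{T3}(i) follows from Lemmas \ref{massbd} and \ref{vbd}. Under \eqref{H1} we have \eqref{H0}, and \eqref{mass} gives $\int_0^\infty\av{uv}\le m(0)+\int_0^\infty b_1<\infty$. So Lemma \ref{stab} applies with $r=1$.
\end{proof}

\subsection{Optimality of \eqref{H0}}
A large population of offenders causes a large outbreak, and this outbreak removes almost all of them.

\begin{lem}\label{burst}
{\rm(i)} If $N$ is bounded on $(0,\infty)$, then so is $m$.

{\rm(ii)} If $b_1\equiv0$ on $[t_0,\infty)$ and $M:=m(t_0)$, then $\lim_{t\to\infty}m(t)\le Me^{-\kappa(M-1)}$.
\end{lem}
\begin{proof}
(i) Let $N\le N_\star$ and $M:=m(t_0)\ge4$. By \eqref{harn}, $m$ cannot stay above $\frac M2$ forever. Let $t_1>t_0$ be the first time with $m(t_1)=\frac M2$. Again by \eqref{harn}, $\kappa N(\sigma)\le N_\star e^{-(t_1-1-\sigma)}$ for $t_0\le\sigma\le t_1-1$. Hence \eqref{mass} gives
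\[
\frac M2\le N(t_1)+\int_{t_0}^{t_1}N\le\Big(2+\frac1\kappa\Big)N_\star.
\]

(ii) On $[t_0,\infty)$ the function $m$ decreases to some $m_\infty$. So $N$ is bounded, and \eqref{harn} forces $m_\infty\le1$. By \eqref{harn} we also have $m'(t)\le-\kappa N(t-1)m(t)$ for $t>t_0+1$. Thus $m_\infty\le M\exp(-\kappa\int_{t_0}^\infty N)$. If this integral is infinite, we are done. Otherwise $\liminf_{t\to\infty}N(t)=0$, and \eqref{mass} gives $\int_{t_0}^\infty N\ge M-m_\infty\ge M-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Let $E:=\av{v^2}$. Since $\|v\|_\infty^2\le E+2|\Omega|E^{1/2}\av{v_x^2}^{1/2}$, we have
\[
\av{uv^2}\le(m+|\Omega|^2m^2)E+\av{v_x^2}\qquad\mbox{and}\qquad\av{B_2v}\le\tfrac14E+\bar b\,b_2.
\]
Testing the second equation of \eqref{0} by $v$ thus gives, for any choice of $\theta$,
\begin{equation}\label{E}
E'\le\Big(2m+2|\Omega|^2m^2-\frac32\Big)E+2\bar b\,b_2.
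\end{equation}
Fix $\mu>0$ with $2\mu+2|\Omega|^2\mu^2\le\frac12$, and assume that $m(0)\le\mu$.

Since \eqref{H0} fails, for each $j\in\N$ there are $0\le s_j<t_j$ with
\begin{equation}\label{fail}
\int_{s_j}^{t_j}b_1>j\qquad\mbox{and}\qquad\int_{s_j}^{t_j}e^{j(t_j-\sigma)}\ell(\sigma)\,d\sigma\le1.
\end{equation}
Then $t_j-s_j\to\infty$. As $\ell'\ge-\ell$, we have
\begin{equation}\label{ell}
\ell(t)\le e\int_t^{t+1}\ell\le e\cdot e^{-j(t_j-1-t)}\qquad\mbox{for }t\in[s_j,t_j-1].
\end{equation}
Together with $\ell(s_j)\ge e^{-s_j}$, this shows that $s_j\to\infty$.

We construct $\theta$ inductively. Suppose that $\theta$ is defined on $[0,t_0]$ and vanishes near $t_0$, and that $m(t_0)\le\mu$. Let $M>1$ be given. For large $j$ we extend $\theta$ by a smooth function with values in $[0,1]$, supported in $(s_j,t_j-2)$, such that $\int_{s_j}^{t_j-2}\theta b_1=M+1$.

On $[t_0,s_j]$ we have $m\le\mu$. Since $\ell'=-\ell+b_2$, \eqref{E} gives $E\le c_1\ell$ there, where $c_1:=\max\{2\bar b,E(t_0)/\ell(t_0)\}$. Afterwards $m\le M+2$, so $E'\le(\Lambda-1)E+c_1b_2$ with some $\Lambda=\Lambda(M)\ge1$. Neither $c_1$ nor $\Lambda$ depends on $j$. The function $D:=E-c_1\ell$ satisfies $D(s_j)\le0$ and $D'\le(\Lambda-1)D+\Lambda c_1\ell$. For $j\ge\Lambda$ and $t\in[s_j,t_j-2]$, \eqref{fail} and \eqref{ell} therefore imply
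\[
N^2(t)\le E(t)\le c_1\ell(t)+\Lambda c_1\int_{s_j}^te^{j(t-\sigma)}\ell(\sigma)\,d\sigma\le(e+\Lambda)c_1e^{-j(t_j-1-t)}.
\]
So we can fix $j$ so large that $N(t_j-2)+\int_{s_j}^{t_j-2}N\le1$. By \eqref{mass}, then $M\le m(t_j-2)\le M+2$.

If $M$ is large, Lemma \ref{burst}(ii) provides a time $t_0'>t_j$ with $m(t_0')\le\mu$, and we can repeat the step from there. Doing so along a sequence $M\to\infty$, we obtain $\theta$ for which $m$ is unbounded. By Lemma \ref{burst}(i), $N$ is unbounded as well.
\end{proof}

\section{Counterexamples. Proofs of Theorems \ref{T5} and \ref{T4}(ii)}\label{S6}
When $v$ is very small, a small source $B_2$ can give $\ln v$ any shape. We shall therefore prescribe $v$ and read off $B_2$ from the second equation. Throughout this section $\chi<\chi_n$ and $\zeta(t):=\min\{t,1\}$.

\subsection{Joining trajectories}
Let $k:=n+1$ and $\cY:=C^0(\bom)\times W^{1,k}(\Omega)$. By a {\em trajectory} on $[0,T]$ we mean a pair $(u,v)\in C^0([0,T];\cY)$ with $u\ge0$ and $v>0$ which, away from finitely many times, solves \eqref{0} and the boundary conditions classically. Its sources must be bounded and nonnegative, and of class $C^\vartheta_{loc}$ away from those times.

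\begin{lem}\label{glue}
Let $(u,v)$ be a trajectory on $[0,T]$ with sources $B_1,B_2$, and let $\eps>0$. Then there are a neighborhood of $(u,v)(0)$ in $\cY$ and $\theta\in C_0^\infty((0,T);[0,1])$, vanishing near the exceptional times, with the following property. Every solution with sources $\theta B_1,\theta B_2$ and data \eqref{init} in this neighborhood stays within distance $\eps$ of $(u,v)$ in $\cY$ on $[0,T]$.
\end{lem}
\begin{proof}
Let $d(t)$ be the distance in question. Near the trajectory, the maps $(u,v)\mapsto\frac uv\nabla v\in L^k(\Omega)$ and $(u,v)\mapsto uv\in L^\infty(\Omega)$ are Lipschitz continuous on $\cY$. So as long as $d$ is small, \eqref{sg1}--\eqref{sg3} give
\[
d(t)\le Cd(0)+C\int_0^t(t-s)^{-\frac12}(1-\theta(s))\,ds+C\int_0^t(t-s)^{-\frac12-\frac n{2k}}d(s)\,ds.
\]
The middle term tends to zero uniformly as $\theta\to1$ in $L^1(0,T)$. The singular Gronwall inequality (\cite[Lemma 7.1.1]{Henry}) proves the claim.
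\end{proof}

The same argument applies to the no-flux problem for the linear equation
\begin{equation}\label{lin}
u_t=\Delta u-\chi\nabla\cdot(ua)-cu.
\end{equation}
On a fixed interval $[0,T]$, its solution depends continuously, in the uniform norm, on $u(0)\in C^0(\bom)$, $a\in L^\infty((0,T);L^k(\Omega))$ and $c\in L^\infty(\Omega\times(0,T))$.

Lemma \ref{glue} lets us replace a trajectory by one whose sources are H\"older continuous and vanish near both ends. Upper bounds on the sources are preserved, and so are strict lower bounds on $\max u$ and $\max v$. If such pieces are available from every initial state, infinitely many of them can be joined to give sources as in \eqref{B}. Each piece will begin with the following step.

\begin{lem}\label{reset}
If $B_1\equiv0$ and $B_2\equiv\delta>0$, then $(u,v)\to(0,\delta)$ in $\cY$ as $t\to\infty$.
\end{lem}
\begin{proof}
Theorem \ref{T2} gives uniform convergence, and by \eqref{sg1},
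\[
\|\nabla v(t)\|_k\le C\|v(t-1)-\delta\|_\infty+C\sup_{[t-1,t]}\|uv\|_\infty\to0.\qedhere
\]
\end{proof}

\subsection{Unbounded solutions. Proof of Theorem \ref{T5}}
\begin{lem}\label{spike}
Let $\delta\in(0,1)$ and $R>1$. There is a trajectory starting from $(0,\delta)$, with $B_1,B_2\le\delta$ and $\int\!\io B_1\le\delta$, along which $\max u>R$ and, if $n\ge3$, also $\max v>R$.
\end{lem}
\begin{proof}
Fix $x_0\in\Omega$ and $\xi\in C_0^\infty(\{|x|<2\};[0,1])$ with $\xi=1$ for $|x|\le1$. For small $\rho>0$ let $H:=\rho^{-1/2}$ if $n\le2$ and $H:=\rho^{-11/4}$ if $n\ge3$. Put
\[
\varphi:=\frac{2\ln H}\chi\Big(\xi\Big(\frac{x-x_0}\rho\Big)-1\Big)\le0,\qquad U:=He^{\chi\varphi},\qquad\Lambda:=H+\|\varphi\|_\infty+\|\Delta\varphi\|_\infty+\|\nabla\varphi\|_\infty^2.
\]
Then $\io U\le|\Omega|/H+CH\rho^n\to0$ as $\rho\to0$. With $T:=1+2H/\delta$ we define, for $t\in[0,T]$,
\[
u:=\Gamma(t)U,\qquad\Gamma(t):=\frac{(t-1)_+}{T-1},\qquad v:=\frac\delta{4\Lambda}\exp\big(\Lambda(t-T)+\zeta(t)\varphi\big).
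\]
The flux $\nabla u-\chi u\nabla\ln v$ vanishes identically. So $(u,v)$ is a trajectory with
\[
B_1=\Gamma'U+uv\in[0,\delta],\qquad B_2=v\big(\Lambda+1+\zeta'\varphi-\zeta\Delta\varphi-\zeta^2|\nabla\varphi|^2-u\big)\in[0,3\Lambda v]\subset[0,\delta].
\]
For small $\rho$ we have $\int_0^T\io B_1\le2\io U\le\delta$ and $u(x_0,T)=H>R$. At $t=0$, $u$ vanishes and $v$ is a constant less than $\delta$. This state is reached from $(0,\delta)$ with zero sources, which completes the proof for $n\le2$.

Let $n\ge3$. Then $\chi<1$, and $\Lambda\le2H$ for small $\rho$. We continue the trajectory on $[T,T+\rho^2]$ with zero sources, so that $u$ stays positive. Suppose that $v\le R$ there. The constants $c_i>0$ below do not depend on $\rho$. Choose $\psi\in C_0^\infty(\{|x-x_0|<\rho\})$ with $\io\psi^2=1$ and $\io|\nabla\psi|^2=c_1\rho^{-2}$, and let
\[
f(t):=\io\psi^2\ln u,\qquad g(t):=\io\psi^2\ln v.
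\]
Then $f(T)=\ln H$, $g(T)\ge\ln\frac\delta{8H}$ and $g\le\ln R$. With $X:=\nabla\ln u$ and $Y:=\nabla\ln v$,
\begin{align*}
f'&=\io\psi^2(|X|^2-\chi X\cdot Y)-2\io\psi\nabla\psi\cdot(X-\chi Y)-\io\psi^2v,\\
g'&=\io\psi^2|Y|^2-2\io\psi\nabla\psi\cdot Y+\io\psi^2u-1.
\end{align*}
As $\chi<1$, the form $|X|^2-\chi X\cdot Y+\frac14|Y|^2$ is positive definite. Young's inequality thus gives $(f+\frac14g)'\ge-c_2\rho^{-2}$, and consequently $f\ge\frac34\ln H-c_3$ on $[T,T+\rho^2]$. By the inequalities of Young and Jensen, $g'\ge e^f-c_1\rho^{-2}-1$. Since $H^{3/4}\rho^2=\rho^{-1/16}$, integration yields
\[
\ln R\ge g(T+\rho^2)\ge e^{-c_3}\rho^{-\frac1{16}}-\frac{11}4\ln\frac1\rho-c_4.
\]
This is false for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
In the $j$-th step we take $\delta=2^{-j}$ and $R=j+1$. By Lemma \ref{reset}, the sources $(0,\delta)$ bring the current state arbitrarily close to $(0,\delta)$. By Lemmas \ref{spike} and \ref{glue} we can then continue with $B_1,B_2\le\delta$ and $\int\!\io B_1\le\delta$ so that $u$ exceeds $R$, and so does $v$ if $n\ge3$. Each piece has length at least $1$. Joining the pieces gives the result.
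\end{proof}

\subsection{Recurrent outbreaks. Proof of Theorem \ref{T4}(ii)}
Now let $\Omega=(0,L)$ with $\chi L^2>\pi^2$. A uniform density $u\equiv\mu<1$ lets $v$ decay. We first show that the same mass, suitably concentrated, can make $v$ grow from zero without any source.

\begin{lem}\label{anc}
There are $\lambda>0$ and a positive $V\in C^\infty(\bom)$ such that $U:=V^\chi$ satisfies
\begin{equation}\label{V}
V_{xx}+UV-V=\lambda V,\qquad V_x|_{\partial\Omega}=0,\qquad\mu:=\av U<1.
\end{equation}
Moreover, for some $t_1\in\R$ the no-flux problem for \eqref{0} with $B_1=B_2=0$ has a positive classical solution $(u^\star,v^\star)$ on $\bom\times(-\infty,t_1]$ such that
\begin{equation}\label{back}
u^\star\to U\ \mbox{ in }C^0(\bom)\qquad\mbox{and}\qquad e^{-\lambda t}v^\star\to V\ \mbox{ in }C^1(\bom)\qquad\mbox{as }t\to-\infty.
\end{equation}
\end{lem}
\begin{proof}
For $a\in(0,1)$, the solution of $W''=W-W^{1+\chi}$, $W(0)=a$, $W'(0)=0$, is positive, periodic and nonconstant. Its half-period $\Pi(a)$ is continuous, tends to $\infty$ as $a\to0$, and tends to $\pi/\sqrt\chi<L$ as $a\to1$. Let $a_0$ be the smallest root of $\Pi(a)=L$. For $a<a_0$ we have $\sigma:=\Pi(a)/L>1$, and $V(x):=\sigma^{2/\chi}W(\sigma x)$ solves the boundary value problem in \eqref{V} with $\lambda:=\sigma^2-1>0$. Dividing the equation by $V$ and integrating gives
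\[
\av U=\sigma^2-\av{(V_x/V)^2}.
\]
As $a\nearrow a_0$, the right side tends to a limit less than $1$. So \eqref{V} holds for $a$ near $a_0$.

For $y:=e^{-\lambda t}v$, the system without sources reads
\[
u_t=u_{xx}-\chi(uy_x/y)_x-e^{\lambda t}uy,\qquad y_t=y_{xx}+(u-1-\lambda)y.
\]
Let $\cX:=L^2(\Omega)\times H^1(\Omega)$. The space $\cX_{1/2}:=H^1(\Omega)\times\{y\in H^2(\Omega):y_x|_{\partial\Omega}=0\}$ is the fractional power space of order $\frac12$ for the Neumann Laplacian on $\cX$. Since $H^1(\Omega)$ is an algebra, the nonlinear terms are smooth maps from a neighborhood of $(U,V)$ in $\cX_{1/2}$ to $\cX$. So $z:=(u-U,y-V)$ has to solve
\[
z'=Az+h(t,z),\qquad h(t,z):=G_0(z)+e^{\lambda t}G_1(z),
\]
with smooth $G_0,G_1$ satisfying $G_0(0)=0$ and $DG_0(0)=0$. The operator $A$ differs from the Laplacian by a bounded map $\cX_{1/2}\to\cX$. Hence it generates an analytic semigroup and has compact resolvent.

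Choose $\omega\in(0,\lambda)$ such that no eigenvalue of $A$ has real part $\omega$. Let $P$ be the spectral projection for the finitely many eigenvalues with larger real part. By \cite[Section 1.5]{Henry} there is $\eps>0$ such that, as operators from $\cX$ to $\cX_{1/2}$,
\[
\|e^{tA}(I-P)\|\le Ct^{-\frac12}e^{(\omega-\eps)t}\quad(t>0),\qquad\|e^{tA}P\|\le Ce^{(\omega+\eps)t}\quad(t\le0).
\]
Following the Lyapunov--Perron method, we consider
\[
(\Phi z)(t):=\int_{-\infty}^te^{(t-s)A}(I-P)h(s,z(s))\,ds-\int_t^{t_1}e^{(t-s)A}Ph(s,z(s))\,ds
\]
for continuous $z$ in the unit ball of the norm $\sup_{t\le t_1}e^{-\omega t}\|z(t)\|_{\cX_{1/2}}$. On this ball, the norm of $\Phi z$ and the Lipschitz constant of $\Phi$ are at most $C(e^{\omega t_1}+e^{(\lambda-\omega)t_1})$. So $\Phi$ has a fixed point if $-t_1$ is large. It yields a positive solution, which is classical by parabolic regularity. Finally, \eqref{back} holds because $\cX_{1/2}\hookrightarrow C^0(\bom)\times C^1(\bom)$.
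\end{proof}

Let $S:=1+\|U\|_\infty$. After decreasing $t_1$ we may assume that
\begin{equation}\label{t1}
u^\star\le S,\qquad v^\star\le1,\qquad\int_{-\infty}^{t_1}(t_1-t)\|v^\star(t)\|_\infty\,dt\le\frac1{8S}.
\end{equation}
From now on $t_1$ is fixed. The next lemma collects the mass $\mu$, however slowly $\beta$ supplies it.

\begin{lem}\label{fill}
Let $\delta>0$, and let any initial time and any state as in \eqref{init} be given. For all small $\eps>0$ there is a trajectory with $B_1\le\beta$ and $B_2\le\delta$ leading from this state to a state $(u_\eps,\eps)$, where $u_\eps\to\mu$ uniformly as $\eps\to0$.
\end{lem}
\begin{proof}
Let $\mu':=\frac{1+\mu}2$, and take $\delta'\in(0,\frac\delta2)$ with $\mu e^{\delta'/(1-\mu')}<\mu'$. By Lemma \ref{reset} we first reach a state $(u_1,v_1)$ as close to $(0,\delta')$ in $\cY$ as we wish. We call this time $0$, and shift $\beta$ accordingly. For $t\ge0$ we prescribe
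\[
v:=e^{-(1-\mu')t}\big((1-\zeta)e^{t\Delta}v_1+\zeta\delta'\big).
\]
We set $B_1:=\beta$ on an interval $(1,t_\star)$ and $B_1:=0$ elsewhere, and let $u$ solve the first equation of \eqref{0}. The second equation then holds with
\[
B_2=(\mu'-u)v+\zeta'e^{-(1-\mu')t}(\delta'-e^{t\Delta}v_1).
\]

Let $\tilde u$ be the solution for $B_1\equiv0$. By continuous dependence in \eqref{lin}, $\tilde u$ is as small as we wish on $[0,1]$. In particular $0\le B_2\le2\delta'$ there. For $t\ge1$, $v$ is constant in space and $\int_1^\infty v\le\delta'/(1-\mu')$. So $\tilde u$ stays small and converges uniformly to a constant less than $\mu$, and
\[
u=\tilde u+J,\qquad J(t):=\int_1^te^{-\int_s^tv}B_1(s)\,ds.
\]
Since $\int^\infty\beta=\infty$, we can choose $t_\star$ so that $u\to\mu$ as $t\to\infty$. Then $J(t)\le e^{\int_1^\infty v}J(\infty)\le\mu e^{\delta'/(1-\mu')}$. Hence $u\le\mu'$ if $\tilde u$ is small enough, and so $0\le B_2\le\delta'$ for $t>1$. It remains to stop when $v=\eps$.
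\end{proof}

\begin{lem}\label{out}
Let $\delta\in(0,1)$, and let $u_\eps\to\mu$ uniformly as $\eps\to0$. For all small $\eps$ there is a trajectory with $B_1\equiv0$ and $B_2\le\delta$ which starts from $(u_\eps,\eps)$ and ends with $v=v^\star(t_1)$.
\end{lem}
\begin{proof}
Let $\eta:=\frac\delta2$, $\alpha:=\frac\eta{8S}$ and $\varphi:=\ln V$. Let $\bar u$ solve the no-flux problem
\[
\bar u_t=\bar u_{xx}-\chi\zeta(t)(\bar u\varphi_x)_x,\qquad\bar u(0)=\mu.
\]
For $t\ge1$ this is $\bar u_t=(U(\bar u/U)_x)_x$. The operator on the right is self-adjoint and nonpositive in $L^2(dx/U)$, has compact resolvent, and its kernel is spanned by $U$. As $\av{\bar u}=\mu=\av U$, it follows that $\bar u\to U$ uniformly. Fix $T\ge1$ such that $|\bar u/U-1|\le\frac\alpha2$ for $t\ge T$, and let
\[
\Lambda:=\sup\bar u+\|\varphi\|_\infty+\|\varphi_{xx}\|_\infty+\|\varphi_x\|_\infty^2.
\]

Since $B_1\equiv0$, we may shift time freely. Put $v_1:=e^{\eta(t-t_1)+\lambda t}V$ and $v_2:=e^{\eta(t-t_1)}v^\star$. For $t_2<t_1-1$ we prescribe
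\[
v:=\left\{\begin{array}{ll}
\exp\big(\eta(t_2-t_1)+\lambda t_2+\Lambda(t-t_2)+\zeta(t-t_2+T)\varphi\big),\quad&t\in[t_2-T,t_2],\\[1mm]
(1-t+t_2)v_1+(t-t_2)v_2,&t\in[t_2,t_2+1],\\[1mm]
v_2,&t\in[t_2+1,t_1].
\end{array}\right.
\]
We determine $t_2$ by $v(t_2-T)=\eps$, so that $t_2\to-\infty$ as $\eps\to0$. Let $u$ solve the first equation of \eqref{0} with $u(t_2-T)=u_\eps$. We must show that $B_2:=v_t-v_{xx}+v-uv$ lies in $[0,\delta]$ for small $\eps$.

By \eqref{back}, both $v$ and $v_x/v-\zeta(t-t_2+T)\varphi_x$ tend to zero uniformly on $[t_2-T,t_2+1]$ as $\eps\to0$. Continuous dependence in \eqref{lin} gives $u(t_2-T+\cdot)\to\bar u$ uniformly on $\bom\times[0,T+1]$. For small $\eps$ we thus have $u\le\sup\bar u+1$ on $[t_2-T,t_2]$, and
\begin{equation}\label{close}
|u/U-1|\le\alpha\quad\mbox{and}\quad|u/u^\star-1|\le\alpha\qquad\mbox{on }[t_2,t_2+1].
\end{equation}

On the first interval,
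\[
B_2=v\big(\Lambda+1+\zeta'\varphi-\zeta\varphi_{xx}-\zeta^2\varphi_x^2-u\big)\in[0,(2\Lambda+1)v],
\]
which is as required for small $\eps$. On the second interval, \eqref{V} gives
\[
B_2=(1-t+t_2)v_1(\eta+U-u)+(t-t_2)v_2(\eta+u^\star-u)+v_2-v_1.
\]
By \eqref{back}, this equals $v(\eta+U-u+o(1))$ as $\eps\to0$. Since $|u-U|\le\frac\eta8$ by \eqref{close}, again $B_2\in[0,\delta]$.

On the third interval $v_x/v=v^\star_x/v^\star$. So $w:=u/u^\star$ solves the Neumann problem for
\[
w_t=w_{xx}+\Big(\frac{2u^\star_x}{u^\star}-\frac{\chi v_x^\star}{v^\star}\Big)w_x+(v^\star-v)w,\qquad\mbox{where }0\le v^\star-v\le\eta(t_1-t)v^\star.
\]
The comparison principle, \eqref{close} and \eqref{t1} yield $1-\alpha\le w\le(1+\alpha)e^\alpha\le1+3\alpha$. Hence $|u-u^\star|\le3\alpha S<\eta$, and $B_2=v(\eta+u^\star-u)\in[0,2\eta]=[0,\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
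In the $j$-th step we apply Lemmas \ref{fill} and \ref{out} with $\delta=2^{-j}$, and we join the pieces by means of Lemma \ref{glue}. Each piece has length at least $1$, satisfies $B_1\le\beta$ and $B_2\le2^{-j}$, and ends with $\|v\|_\infty>\frac12\|v^\star(t_1)\|_\infty$. This lower bound does not depend on $j$.
\end{proof}

\section{Appendix: Passing from $L^1$ to $L^\infty$}
\begin{lem}\label{app}
Let $T\in(0,\infty]$, $L>0$ and $\gamma\in(0,1]$. Let $z\in C^0(\bom\times[0,T))$ satisfy $\|z(0)\|_\infty\le L$, $\sup_{t<T}\|z(t)\|_1\le L$ and
\[
\|z(t)\|_\infty\le\|e^{(t-s)\Delta}z(s)\|_\infty+L(t-s)^\gamma\Big(1+\max_{[s,t]}\|z\|_\infty\Big)
\]
whenever $0\le s<t<T$ and $t-s\le1$. Then $|z|\le C(\Omega,L,\gamma)$. If $T=\infty$ and $\|z(t)\|_1\to0$, then $\|z(t)\|_\infty\to0$.
\end{lem}
\begin{proof}
Choose $\tau\in(0,1]$ with $L\tau^\gamma\le\frac12$, and take $s=(t-\tau)_+$. For $T'<T$ and $M:=\max_{[0,T']}\|z\|_\infty$, the maximum principle and \eqref{sg1} give
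\[
M\le L+c_1\tau^{-\frac n2}L+\tfrac12(1+M)
\]
with $c_1=c_1(\Omega)$. This proves the bound. If $\|z(t)\|_1\to0$, the same choice of $s$ gives $\limsup_{t\to\infty}\|z(t)\|_\infty\le L\tau^\gamma(1+C)$, and we let $\tau\to0$.
\end{proof}

\end{document}
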